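\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline\partial}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[A short proof of a theorem of Chen and Yang]{K\"ahler--Einstein metrics and negatively curved homotopy types: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Yang that a compact K\"ahler manifold with the homotopy type of a compact negatively curved manifold, as well as each of its submanifolds, carries a K\"ahler--Einstein metric of general type. An elementary averaging argument shows that on such a manifold a lower bound on the Ricci curvature prevents any subvariety from collapsing. The theorems of Aubin--Yau and Demailly--P\u aun then give the metric directly, without $L^2$ index theory, Mori theory or extremal holomorphic discs.
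\end{abstract}

\maketitle

\section{Introduction}

The subject of this note goes back to a rigidity conjecture of S.-T. Yau.

\medskip
\noindent\textbf{Conjecture.} In complex dimension at least two, the complex structure of a compact K\"ahler manifold of negative Riemannian sectional curvature is unique up to conjugation.
\medskip

\noindent Rigidity was established by Yau \cite{Yau77} for quotients of the two-dimensional ball, by Siu \cite{Siu80} under strongly negative curvature, and by Zheng \cite{Zhe95} for surfaces. One may also ask what survives when the negatively curved metric has no relation to the complex structure. B.-L. Chen and X. Yang gave the following answer.

\begin{theorem}[{\cite[Theorem 1.1]{CY18}}]\label{main}
Let $X$ be a compact K\"ahler manifold which is homotopy equivalent to a compact Riemannian manifold $Y$ of negative sectional curvature. Then $X$ carries a K\"ahler metric $\sigma$ with $\Ric(\sigma)=-\sigma$; in particular $K_X$ is ample and $X$ is of general type. The same holds for every closed complex submanifold of $X$.
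\end{theorem}

Their proof starts from the fact that $X$ is K\"ahler hyperbolic. It then quotes Gromov's theorem \cite{Gro91} that $K_X$ is big, which rests on $L^2$ Hodge theory and a twisted $L^2$ index theorem. Ampleness is reached through Moishezon's projectivity theorem, Mori's cone theorem, the base point free theorem and the relative cone theorem for klt pairs. Finally the Aubin--Yau theorem gives the metric.

A second route is now available. A K\"ahler hyperbolic manifold contains no entire curve, and a proof that this alone makes $K_X$ ample was recently given in \cite{Ope26}; see \cite{Iwa26} for an exposition and \cite{LSWZ26,QT26} for the non-K\"ahler case. That result is much stronger, and its proof is correspondingly longer. As presented in \cite{Iwa26}, it uses the existence, boundary regularity and second variation of extremal discs, a disc envelope theorem and the Aubin--Yau theorem to show that $K_X$ is nef and big, and it then needs the same birational geometry to pass to ampleness.

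We prove Theorem \ref{main} by the continuity method, using a single estimate. It may be viewed as a Schwarz lemma in cohomology.

\begin{theorem}\label{volume}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. Suppose that the lift of $\omega$ to the universal cover equals $d\beta$, where $|\beta|_\omega\le b$, and put $A=2^{11}nb^2$. If $\sigma$ is any K\"ahler metric on $X$ with $\Ric(\sigma)\ge-\sigma$, then
\[
\int_Z\omega^k\le A^k\int_Z\sigma^k
\]
for every irreducible analytic subset $Z\subset X$ of dimension $k\ge1$.
\end{theorem}

\noindent This follows from Bishop's volume comparison and Stokes' formula. Because it controls all subvarieties at once, nefness, bigness and projectivity never have to be treated separately. Beyond textbook material we quote two results, both valid on every compact K\"ahler manifold: the Aubin--Yau theorem, which the proofs above also use, and the Nakai--Moishezon criterion of Demailly and P\u aun \cite{DP04}.

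Several of the ideas have earlier sources. The continuity path is that of La Nave--Tian \cite{LT16} and Wu--Yau \cite{WY16}. In \cite{WY16,TY17} it is controlled by the pointwise Schwarz lemma, which needs a curvature assumption that we do not have. Bishop's comparison was applied to Aubin--Yau metrics on a universal cover in \cite{DPS93}. Averaging with exponential weights is Gromov's smoothing technique \cite{Gro82}. He used it to bound the $\ell^1$-norm of a homology class by its mass (see also \cite{CW24}), and Theorem \ref{volume} is an analogue of that inequality for bounded primitives. The closest argument we know is due to Min, Zheng and Zhu \cite[Proposition 2.3]{MZZ26}. Assuming $K_X$ nef, they apply Gromov's inequality along the same path to bound the simplicial volume of $X$ by $K_X^n$. What we add is the direct estimate for all subvarieties, and the observation that it carries the path all the way to the K\"ahler--Einstein metric.

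For completeness, the last section also proves the second theorem of \cite{CY18}, on entire curves in symplectic manifolds.

\section{Background materials}

Manifolds are connected, without boundary and of positive dimension. A K\"ahler form $\sigma$ is identified with the metric $|v|_\sigma^2=\sigma(v,Jv)$. Its Ricci form $\Ric(\sigma)=-\ddbar\log\det(\sigma_{i\bar j})$ represents $-2\pi c_1(K_X)$. If $\Ric(\sigma)=-\sigma$, then $K_X$ is positive, hence ample by Kodaira's theorem.

\subsection{Positivity of cohomology classes}
Here are the two results that we quote.

\begin{theorem}[Aubin \cite{Aub78}, Yau \cite{Yau78}]\label{AY}
Let $(X,\hat\sigma)$ be a compact K\"ahler manifold of dimension $n$ and let $F\in C^\infty(X,\R)$. There is $u\in C^\infty(X,\R)$ such that $\hat\sigma+\ddbar u>0$ and $(\hat\sigma+\ddbar u)^n=e^{u+F}\hat\sigma^n$.
\end{theorem}

\begin{theorem}[Demailly--P\u aun {\cite[Theorem 0.1]{DP04}}]\label{DP}
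Let $X$ be a compact K\"ahler manifold and let $a\in H^{1,1}(X,\R)$ be a limit of K\"ahler classes. If $\int_Za^{\dim Z}>0$ for every irreducible analytic subset $Z\subset X$ of positive dimension, then $a$ is a K\"ahler class.
\end{theorem}

\noindent As usual, $\int_Z$ means integration over the regular part of $Z$. It vanishes on exact smooth forms of $X$, by Stokes' formula for analytic sets \cite{Lel57}.

\subsection{K\"ahler hyperbolicity}
For a compact manifold $X$ we write $q=q_X:\tilde X\to X$ for the universal covering. Metrics on $X$ are lifted to $\tilde X$ without change of notation. Any two such lifts are comparable, so the following notion does not depend on a metric.

\begin{definition}[Gromov \cite{Gro91}]
A $2$-form $\alpha$ on $X$ is \emph{$\tilde d$-bounded} if $q^*\alpha=d\beta$ for a bounded smooth $1$-form $\beta$ on $\tilde X$. A compact complex manifold with a $\tilde d$-bounded K\"ahler form is \emph{K\"ahler hyperbolic}.
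\end{definition}

\begin{lemma}\label{pullback}
Let $f:X\to Y$ be a smooth map of compact manifolds. If the $2$-form $\alpha$ on $Y$ is $\tilde d$-bounded, then so is $f^*\alpha+d\gamma$ for every $1$-form $\gamma$ on $X$.
\end{lemma}

\begin{proof}
Write $q_Y^*\alpha=d\beta$ with $\beta$ bounded, and lift $f$ to $\tilde f:\tilde X\to\tilde Y$. Then $\tilde f^*\beta+q_X^*\gamma$ is a primitive of $q_X^*(f^*\alpha+d\gamma)$. It is bounded because $df$ and $\gamma$ are bounded on the compact manifold $X$.
\end{proof}

If $\xi$ is a compactly supported function or form on $\tilde X$, we denote by $q_*\xi$ its sum over the sheets of $q$. Locally on $X$ this sum is finite. Hence $q_*$ preserves smoothness, commutes with $d$, and satisfies $q_*(\xi\wedge q^*\zeta)=q_*\xi\wedge\zeta$.

\section{The proof of Theorem \ref{volume}}

We shall average the primitive $\beta$ over the fibres of $q$. The next lemma, a form of Gromov's smoothing, provides the weights.

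\begin{lemma}\label{weights}
Let $(X,g)$ be a compact Riemannian manifold of real dimension $m\ge2$ with $\Ric(g)\ge-g$. There is a smooth compactly supported function $p$ on $\tilde X$ such that, at every point of $X$,
\[
q_*p=1\qquad\text{and}\qquad q_*|dp|_g\le16\sqrt m .
\]
\end{lemma}

\begin{proof}
Let $r$ be the distance from a fixed point of $\tilde X$. By Bishop's comparison theorem, the ball $\{r\le R\}$ has volume $O(e^{\sqrt{m-1}\,R})$. Fix $\delta>0$ below the injectivity radius of $X$. The $\delta$-balls centred at the points of a fibre of $q$ are disjoint, and their volumes have a positive lower bound independent of the fibre. So there is a constant $C$, depending on $g$, with
\begin{equation}\label{count}
\#\{y\in q^{-1}(x):r(y)\le R\}\le Ce^{\sqrt{m-1}\,R}\qquad(x\in X,\ R\ge0).
\end{equation}

Smoothing the Lipschitz function $\sqrt m\,r$ in the usual way \cite{GW79}, we get $\rho\in C^\infty(\tilde X)$ with $|\rho-\sqrt m\,r|\le1$ and $|d\rho|\le2\sqrt m$. Put
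\[
W(x)=\sum_{y\in q^{-1}(x)}e^{-\rho(y)}.
\]
Since $\sqrt m>\sqrt{m-1}$, the bound \eqref{count} shows that this series converges, and that the sum of the terms with $\rho(y)>R$ tends to zero uniformly in $x$ as $R\to\infty$. Moreover $W\ge e^{-1-\sqrt m\operatorname{diam}X}$. We may therefore fix $R$ so that these terms contribute at most $W(x)/2$, for every $x$.

Choose a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,R]$, $\chi=0$ on $[R+2,\infty)$ and $|\chi'|\le1$. The function $h=\chi(\rho)e^{-\rho}$ has compact support, $|dh|\le4\sqrt m\,e^{-\rho}$, and $w=q_*h$ satisfies $w\ge W/2>0$. Thus
\[
|dw|\le q_*|dh|\le4\sqrt m\,W\le8\sqrt m\,w.
\]
For $p=h/q^*w$ we obtain $q_*p=1$ and $q_*|dp|\le(q_*|dh|+|dw|)/w\le16\sqrt m$.
\end{proof}

\noindent The constants $C$ and $R$ depend on the metric, but they do not enter the final bound. This is why the lemma can be used on a family of metrics that might degenerate.

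\begin{proof}[The proof of Theorem \ref{volume}]
Apply Lemma \ref{weights} to the metric $\sigma$, and put $L=16\sqrt{2n}$, so that $A=4b^2L^2$. The smooth $1$-form $\theta=q_*(p\beta)$ on $X$ satisfies
\[
d\theta=\omega+q_*(dp\wedge\beta).
\]
We measure $dp$ with $\sigma$ and $\beta$ with $\omega$. As $J$ is an isometry for both metrics, $|(dp\wedge\beta)(v,Jv)|\le2b\,|dp|_\sigma|v|_\sigma|v|_\omega$ for every real tangent vector $v$ of $\tilde X$. Summing over a fibre gives, for $v\in TX$,
\[
2\,d\theta(v,Jv)\ge2|v|_\omega^2-4bL\,|v|_\sigma|v|_\omega\ge|v|_\omega^2-A|v|_\sigma^2 .
\]
Hence the real $2$-form
\[
\tau=A\sigma-\omega+2\,d\theta
\]
satisfies $\tau(v,Jv)\ge0$ for all $v$. Equivalently, its $(1,1)$-part $\tau^{1,1}$ is semipositive.

The form $\Psi=\sum_{j=0}^{k-1}(A\sigma)^j\wedge\omega^{k-1-j}$ is closed, and so
\[
A^k\int_Z\sigma^k-\int_Z\omega^k=\int_Z(A\sigma-\omega)\wedge\Psi=\int_Z\tau\wedge\Psi=\int_Z\tau^{1,1}\wedge\Psi\ge0 .
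\]
The second equality is Stokes' formula, and the third holds for reasons of bidegree. The last integrand is a sum of products of $k$ semipositive $(1,1)$-forms, hence nonnegative on the regular part of $Z$.
\end{proof}

\section{The proof of Theorem \ref{main}}

We first treat all K\"ahler hyperbolic manifolds, which recovers \cite[Theorem 2.11]{CY18}.

\begin{theorem}\label{general}
Every K\"ahler hyperbolic manifold $X$ carries a K\"ahler metric $\sigma$ with $\Ric(\sigma)=-\sigma$.
\end{theorem}

\begin{proof}
Let $\omega$ be a $\tilde d$-bounded K\"ahler form, and let $A$ be the constant of Theorem \ref{volume}. Set
\[
a_t=2\pi c_1(K_X)+t[\omega],\qquad I=\{t\ge0: a_t\text{ is a K\"ahler class}\}.
\]
The set $I$ is open in $[0,\infty)$ and contains all large $t$.

Let $t\in I$ and choose a K\"ahler form $\hat\sigma\in a_t$. By the $\partial\overline\partial$-lemma, $\Ric(\hat\sigma)+\hat\sigma-t\omega=\ddbar F$ for a smooth real function $F$. With $u$ as in Theorem \ref{AY}, the K\"ahler form $\sigma_t=\hat\sigma+\ddbar u\in a_t$ satisfies
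\begin{equation}\label{path}
\Ric(\sigma_t)=\Ric(\hat\sigma)-\ddbar(u+F)=-\sigma_t+t\omega\ge-\sigma_t .
\end{equation}
Theorem \ref{volume} now gives
\[
\int_Za_t^k\ge A^{-k}\int_Z\omega^k>0
\]
for every irreducible analytic subset $Z$ of dimension $k\ge1$. The lower bound does not depend on $t$, so it persists on the closure of $I$. By Theorem \ref{DP}, $I$ is closed. Therefore $I=[0,\infty)$, and \eqref{path} at $t=0$ is the assertion.
\end{proof}

Negative curvature enters only through the following fact, noted by Gromov \cite{Gro91}. The proof is the standard one, as in \cite[Lemma 3.2]{CY18}.

\begin{lemma}\label{negative}
On a compact Riemannian manifold $Y$ of negative sectional curvature, every closed $2$-form $\alpha$ is $\tilde d$-bounded.
\end{lemma}

\begin{proof}
Rescale so that the curvature is at most $-1$, and choose $c$ with $|\alpha(v,v')|\le c|v||v'|$ for all $v,v'$. Fix $o\in\tilde Y$. By the Cartan--Hadamard theorem, $H_s(y)=\exp_o(s\exp_o^{-1}y)$ is a smooth homotopy from the constant map to the identity of $\tilde Y$. The homotopy formula gives $q^*\alpha=d\beta$, where
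\[
\beta_y(v)=\int_0^1(q^*\alpha)\bigl(\partial_sH_s(y),dH_s(v)\bigr)\,ds .
\]
Clearly $\beta_o=0$. If $r=\operatorname{dist}(o,y)>0$, the geodesic $s\mapsto H_s(y)$ has speed $r$, and $dH_s(v)$ is the Jacobi field along it with end values $0$ and $v$. Its tangential part does not contribute to the integral. By Rauch's comparison theorem, its normal part has length at most $|v|\sinh(sr)/\sinh r$. Hence
\[
|\beta_y(v)|\le c|v|\int_0^1\frac{r\sinh(sr)}{\sinh r}\,ds=c|v|\tanh\frac r2\le c|v|.\qedhere
\]
\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
Let $\omega$ be a K\"ahler form on $X$ and let $f:X\to Y$ be a smooth homotopy equivalence. Since $f^*$ is onto in de Rham cohomology, $\omega=f^*\alpha+d\gamma$ with $\alpha$ closed. By Lemmas \ref{negative} and \ref{pullback}, $\omega$ is $\tilde d$-bounded. By Lemma \ref{pullback} applied to the inclusion, so is its restriction to any closed complex submanifold. Theorem \ref{general} therefore applies to $X$ and to each such submanifold.
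\end{proof}

\begin{remark}
The argument only needs one K\"ahler class of $X$ to be the pull-back of a $\tilde d$-bounded class on a compact manifold. It therefore also proves the more general \cite[Theorem 3.1]{CY18}. In addition, Theorem \ref{volume} applied to the K\"ahler--Einstein metric gives the effective bound $K_X^k\cdot Z\ge(2\pi A)^{-k}\int_Z\omega^k$ for every $k$-dimensional subvariety $Z$.
\end{remark}

\section{Entire curves in compact symplectic manifolds}

The proof below is the classical length--area argument used in \cite{CY18}, written with a cutoff function. We claim no novelty for it.

\begin{theorem}[{\cite[Theorem 1.2]{CY18}}]
Let $(X,\omega)$ be a compact symplectic manifold with the homotopy type of a compact Riemannian manifold of negative sectional curvature, and let $J$ be an $\omega$-compatible almost complex structure. Then every $J$-holomorphic map $f:\C\to X$ is constant.
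\end{theorem}

\begin{proof}
Let $g=\omega(\cdot,J\cdot)$. As before, Lemmas \ref{negative} and \ref{pullback} give $q^*\omega=d\beta$ with $|\beta|_g\le b$. We have $f^*g=\mu|dz|^2$ and $f^*\omega=\mu\,dx\wedge dy$, where $\mu=|\partial_xf|_g^2$. If $\tilde f:\C\to\tilde X$ is a lift of $f$, then $\xi=\tilde f^*\beta$ is a primitive of $f^*\omega$ of Euclidean norm at most $b\sqrt\mu$. For a compactly supported Lipschitz function $\chi$,
\[
\int_\C\chi^2\mu=-2\int_\C\chi\,d\chi\wedge\xi\le2b\Bigl(\int_\C\chi^2\mu\Bigr)^{1/2}\Bigl(\int_\C|d\chi|^2\Bigr)^{1/2}.
\]
For $R>1$ take $\chi=1$ on $|z|\le R$, $\chi=2-\log|z|/\log R$ on $R\le|z|\le R^2$, and $\chi=0$ elsewhere. Then $\int_{|z|\le R}\mu\le8\pi b^2/\log R$. Letting $R\to\infty$ gives $\mu=0$.
\end{proof}

\end{document}
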